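# Holographic description of non-supersymmetric D1-D5-P solutions with arbitrarily many bolts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact, asymptotically flat, non-supersymmetric D1-D5-P solitons with any number of bolts. They have no horizons or closed timelike curves, and are either smooth or have only orbifold singularities. The case of one bolt gives the solutions of Jejjala, Madden, Ross and Titchener (JMaRT). In the near-decoupling limit the new solutions are left and right spectral flows of concentric supertubes. For supertubes of large winding we identify the dual CFT states, which contain strands of many different lengths. We test the identification on an infinite tower of tensor multiplet emission lines, whose rates determine the radius and winding of every supertube, and find that gravity and CFT agree. These lines also give an instability of the JMaRT solutions that is parametrically faster than the known one for minimal scalars.

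## 1 Introduction

Horizonless solutions with the charges of a non-extremal black hole allow one to follow explicitly how a microstate radiates. To interpret such a solution as a microstate, one needs its description in the dual CFT.

The standard examples are the JMaRT solitons [1]. They contain one bolt, a three-cycle on which a circle shrinks, and they decay through an ergoregion instability [2]. Building on [3,4], Chakrabarty, Turton and Virmani [5] identified the duals of the full orbifolded family and matched the emission of minimal scalars. In these states all strands of the CFT are identical.

The supergravity side has since grown. There are solutions with one bolt and additional Gibbons–Hawking centres [6], solutions with two bolts [7], static chains of bolts [8], and new sigma-model constructions [9]. Their CFT duals are not known. Microstrata [10] do have known duals, but are asymptotically AdS. To our knowledge, the three-integer family of [5] has remained the largest class of exact, asymptotically flat, non-BPS solitons with identified duals.

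In this paper we obtain three results.

1. **Solutions.** Take $n$ concentric supertubes with arbitrary windings and distinct radii, whose charges obey the balance condition (2.1). Apply any positive left and right spectral flows of the form (2.6). For every sufficiently large radius $R$ of the common circle, the result extends to an exact asymptotically flat soliton with $n$ bolts.
2. **Duals.** For large windings we give the dual CFT states explicitly and match their conserved charges.
3. **Emission.** We compute a tower of emission frequencies and rates in both descriptions, and they agree. For JMaRT the lowest growth rate scales as $\epsilon^4/R$, with $\epsilon=(Q_1Q_5)^{1/4}/R$. Minimal scalars give $\epsilon^8/R$ or less.

For $n>1$ we claim the CFT identification only in the large winding limit. As in [5], charges and rates are compared at leading order in $\epsilon$.

Section 2 constructs the solutions and finds their instability. Section 3 gives the CFT description and its relation to earlier work, and Section 4 discusses open questions. Three appendices contain supporting derivations.

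## 2 Multi-bolt solutions

### 2.1 Spectral flowed concentric supertubes

We reduce type IIB supergravity on $T^4$ and use the truncation
$$16\pi G_6\,\mathcal L=\mathcal R-(\partial\Phi)^2-\tfrac1{12}e^{2\Phi}H^2,\qquad H=dC .$$
The dual two-form is $\tilde C$. Until Section 2.5, $t$ and $y$ are dimensionless and $y\sim y+2\pi$.

Fix positive integers $k,s,\bar s,w_1,\dots,w_n$. Ring $j$ has winding $k_j=kw_j$, charges $Q_I^j>0$ with $I=1,5$, and radius $a_j=(Q_1^jQ_5^j)^{1/2}/k_j$. We assume $a_1>\dots>a_n$ and
$$Q_1^j+Q_5^j=\varpi\,k_j\qquad\text{with }\varpi\text{ independent of }j. \tag{2.1}$$
The radii are unrestricted, since for any $\varpi\ge2a_1$ we may take $Q^j_{1,5}=\frac12k_j\big(\varpi\pm(\varpi^2-4a_j^2)^{1/2}\big)$. The total charges are $Q_I$.

Use coordinates $\rho_1e^{i\hat\phi},\rho_2e^{i\hat\psi}$ on $\mathbb R^4$, with $\rho_1=r\sin\theta$, $\rho_2=r\cos\theta$ and $\rho=\rho_1\rho_2$. Define
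$$\Sigma_j=\sqrt{(r^2+a_j^2)^2-4a_j^2\rho_1^2},\qquad u_j=\frac{\rho_1^2-\rho_2^2-a_j^2}{2\Sigma_j},$$
$$Z_I=\sum_j\frac{Q_I^j}{\Sigma_j},\qquad g_I=\sum_jQ_I^ju_j,\qquad U=\sum_jk_ja_j^2u_j,$$
$$A=\sum_j\frac{k_j}2\Big(\frac{r^2+a_j^2}{\Sigma_j}-1\Big),\qquad B=\sum_j\frac{k_j}2\Big(\frac{r^2-a_j^2}{\Sigma_j}-1\Big). \tag{2.2}$$
With $*d\rho_1=d\rho_2$ and $*d\rho_2=-d\rho_1$, differentiation gives
$$dg_I=\rho*dZ_I,\qquad \rho*dA=\rho_1^2\,dB,\qquad dU=\rho_2^2\,dA+\rho_1^2\,dB. \tag{2.3}$$

Our seed is the decoupled two-charge solution [11]. With $e^0=dt+A\,d\hat\phi$ and $e^1=dy+B\,d\hat\psi$, it is
$$ds^2=\frac{-(e^0)^2+(e^1)^2}{\sqrt{Z_1Z_5}}+\sqrt{Z_1Z_5}\,ds^2_{\mathbb R^4},\qquad C=-\frac{e^0\wedge e^1}{Z_1}+g_5\,d\hat\phi\wedge d\hat\psi,\qquad e^{2\Phi}=\frac{Z_1}{Z_5}. \tag{2.4}$$
Exchanging $1\leftrightarrow5$ in $C$ gives $\tilde C$.

The boundary of the $(\rho_1,\rho_2)$ quadrant divides into rods, on each of which one Killing vector vanishes. On $\rho_1=0$ this is $\xi_\phi=\partial_\phi$. On the segment $\rho_2=0$, $a_{j+1}<\rho_1<a_j$, it is
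$$\xi_j=\partial_\psi+L_j\partial_y,\qquad L_j=k_1+\dots+k_j,\qquad j=0,\dots,n,$$
where $a_0=\infty$ and $a_{n+1}=0$. The $n$ finite rods are the bolts.

The seed is *locally regular* [11]. By this we mean that near any rod or corner the fields are smooth once the vectors vanishing there are given period $2\pi$.

Moreover $t$ is a time function. To see this, put $\varsigma_j=\frac12(r^2+a_j^2+\Sigma_j)$. The $j$-th term of $A/\rho_1$ has square $Q_1^jQ_5^j\Sigma_j^{-2}(1-\Sigma_j/\varsigma_j)$. The Cauchy–Schwarz inequality then gives
$$-g^{tt}=\frac{Z_1Z_5-A^2/\rho_1^2}{\sqrt{Z_1Z_5}}\ \ge\ \sqrt{\frac{Z_1}{Z_5}}\,\sum_j\frac{Q_5^j}{\varsigma_j}>0. \tag{2.5}$$

Spectral flow by $\alpha=2s/k$ and $\bar\alpha=2\bar s/k$ is the substitution
$$\hat\phi=\phi+pt+qy,\qquad\hat\psi=\psi+qt+py,\qquad p=-\frac{s+\bar s}k,\quad q=\frac{s-\bar s}k. \tag{2.6}$$
We set $D=p^2-q^2$ and $x^\mu=(t,y)$. The coordinate vectors at fixed $\phi,\psi$ are called $K_\mu$, while $\partial_t,\partial_y$ remain those at fixed $\hat\phi,\hat\psi$. As a fibration along the $K_\mu$, the seed reads
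$$ds^2=\frac{\mathfrak h_{\mu\nu}(dx^\mu+\mathcal A_0^\mu)(dx^\nu+\mathcal A_0^\nu)}{\sqrt{Z_1Z_5}}+\sqrt{Z_1Z_5}\,ds^2_{\mathcal B}. \tag{2.7}$$
This defines $\mathfrak h$, $\mathcal A_0$ and the four-dimensional base $\mathcal B$.

### 2.2 Restoring the flat region

Let $G=e^{-\Phi}g$ and $E=G+C$. The TsT transformation [12]
$$E\to\mathcal T_\beta(E)=E(1+\beta E)^{-1},\qquad e^{2\Phi}\to e^{2\Phi}\det(1+\beta E),\qquad\beta=\gamma\,K_t\wedge K_y \tag{2.8}$$
maps solutions to solutions. So does the exchange $\Phi\to-\Phi$, $C\leftrightarrow\tilde C$.

We apply (2.8) once in each of these two frames, with the same $\gamma>0$. Without spectral flow this would simply send $Z_I\to Z_I+2\gamma$. With spectral flow, Appendix A gives
$$ds^2=\frac{\mathfrak h_{\mu\nu}(dx^\mu+\mathcal A^\mu)(dx^\nu+\mathcal A^\nu)}{\sqrt{H_1H_5}}+\sqrt{H_1H_5}\,ds^2_{\mathcal B},\qquad e^{2\Phi}=\frac{H_1}{H_5}, \tag{2.9}$$
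$$H_I=Z_I(1-\gamma b_I)^2+\gamma^2\frac{\det\mathfrak h}{Z_I},\qquad \mathcal A^\mu=(1-\gamma b_1)(1-\gamma b_5)\mathcal A_0^\mu-\gamma\,\varepsilon^{\mu\nu}\mathcal W_\nu , \tag{2.10}$$
$$\mathcal W_\nu=(1-\gamma b_5)\,C(K_\nu,\cdot)+\tilde C(K_\nu,\cdot)+\gamma\,(d\phi\wedge d\psi)(\cdot\,,\chi K_\nu). \tag{2.11}$$
Here $b_1=C(K_t,K_y)$, $b_5=\tilde C(K_t,K_y)$ and $\varepsilon^{ty}=1$. In $\mathcal A^\mu$ only the $d\phi$ and $d\psi$ components are kept.

The twist potential $\chi$ is a linear map on the space of Killing vectors. For the seed (2.4) it is
$$\chi=\Big[\Big(\frac{g_5}{Z_5}+\rho_2^2\Big)(\partial_\phi-A\partial_t)+U\partial_t\Big]\otimes d\hat\phi+\Big[\Big(\frac{g_5}{Z_5}-\rho_1^2\Big)(\partial_\psi-B\partial_y)-U\partial_y\Big]\otimes d\hat\psi. \tag{2.12}$$

For $s\ne\bar s$ we will need a small BPS deformation of the seed, described in Appendix B. Equations (2.9)–(2.11) apply to it unchanged.

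### 2.3 Asymptotic flatness

The solution (2.9) is asymptotically flat. More precisely,
$$H_I=2\gamma+Z_I+O(\gamma/r^2),\qquad\mathcal A^\mu=\text{constant}+O(r^{-2}), \tag{2.13}$$
while $\mathfrak h$ and $ds^2_{\mathcal B}$ tend to flat metrics.

To see this, let $\mathfrak m=(e^0\wedge e^1)(K_t,K_y)=1+O(r^{-2})$. Then
$$b_1=-\frac{\mathfrak m}{Z_1}+Dg_5,\qquad\det\mathfrak h=-\mathfrak m^2+\frac{DQ_1Q_5}{r^2}(\sin^2\theta-\cos^2\theta)+O(r^{-4}).$$
Since $g_5\to\frac12Q_5(\sin^2\theta-\cos^2\theta)$, the growing terms cancel in
$$b_I^2+\det\mathfrak h/Z_I^2=O(1). \tag{2.14}$$
This gives the first statement in (2.13).

For the second statement, (2.7) yields, up to $O(r^{-4})$,
$$\mathcal A_0^t=A\,d\phi-Z_1Z_5(p\rho_1^2d\phi+q\rho_2^2d\psi),\qquad\mathcal A_0^y=B\,d\psi+Z_1Z_5(q\rho_1^2d\phi+p\rho_2^2d\psi). \tag{2.15}$$
Inserting (2.12) into (2.11) gives $\varepsilon^{\mu\nu}\mathcal W_\nu=\gamma\mathcal A_0^\mu/(Z_1Z_5)+O(1)$. The $O(r^2)$ terms of $\mathcal A^\mu$ therefore cancel.

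It remains to treat the $O(1)$ term, $f_1(\theta)d\phi+f_2(\theta)d\psi$. In an orthonormal frame, all scalars have gradients $O(r^{-3})$. The three-form components with zero or two legs along $x^\mu$ are $O(r^{-3})$, and those with one leg are at most $O(r^{-2})$. The mixed components of the stress tensor are thus $O(r^{-5})$.

At order $r^{-3}$ the mixed Einstein equations are then the flat Maxwell equations,
$$(\cot\theta\,f_1')'=0=(\tan\theta\,f_2')'.$$
Their bounded solutions are constant, as claimed. Since $\mathcal A^\mu$ is a polynomial in $\gamma$, the estimate holds uniformly for small $\gamma$.

### 2.4 Smoothness analysis

#### Local regularity

For small $\gamma$ the new solution is locally regular. Each rod vector is shifted to
$$\xi'=\xi+\Delta^\mu K_\mu,\qquad\Delta^\mu=\gamma\,\varepsilon^{\mu\nu}\mathcal W_\nu(\xi)\big|_{\rm rod}. \tag{2.16}$$

To see this, choose a point on a rod or at a corner, and let $\lambda$ be the constant two-form equal to $C$ there. Then $C-\lambda$ is smooth nearby, because it is the potential given by the radial Poincaré lemma for the smooth form $H$. With $\mathsf N=1+\beta\lambda$, matrix multiplication gives
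$$\mathcal T_\beta(E)=\lambda\mathsf N^{-1}+(\mathsf N^{-1})^{T}\,\mathcal T_{\beta'}(E-\lambda)\,\mathsf N^{-1},\qquad\beta'=\frac{\beta}{1-\gamma\lambda(K_t,K_y)}. \tag{2.17}$$
The first term is pure gauge. The second is a smooth tensor written in linearly transformed coordinates. Hence the solution remains locally regular, with $\xi$ replaced by $\mathsf N\xi=(1+\beta C)\xi$. Repeating this in the dual frame gives (2.16).

The argument requires the determinants involved to be non-zero. In any region $r\le r_0$ they equal $1+O(\gamma)$. For $r>r_0$ with $r_0$ large, we can choose $\lambda(K_t,K_y)=0$ on the two semi-infinite rods. The determinants are then $H_I/Z_I$, which are positive by (2.13). In particular, the poles of $\mathcal A^\mu$ at $\det\mathfrak h=0$ are artefacts of the fibration.

For the seed (2.4), equations (2.11) and (2.12) give the $(t,y)$ components
$$\Delta_j=\gamma\big[g_1+g_5-\gamma Dg_1g_5+\gamma U(p-DL_j)\big](q,-p)-\gamma^2qU\,(p,-q),$$
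$$\Delta_\phi=-\gamma\big[g_1+g_5-\gamma Dg_1g_5-\gamma pU\big](p,-q)-\gamma^2qU\,(q,-p). \tag{2.18}$$
The functions $g_I$ and $U$ are constant on each rod, because $u_i=\frac12$ on the plane $\rho_2=0$ outside ring $i$, and $u_i=-\frac12$ on all the other rods.

#### Global identifications

All rod vectors must lie in a single lattice with spacelike generators. From (2.18) and (2.1),
$$\Delta_j-\Delta_{j-1}=-\gamma\,k_j\varpi\,(q,-p)+O(\gamma^2).$$
The leading term is proportional to $k_j$, and this is the purpose of the balance condition.

We remove the remainder with two adjustments per ring. First, multiply both $Q_I^j$ by $1+\vartheta_j$. Second, deform the seed so that
$$\xi_j-\xi_{j-1}=k_j\partial_y+\gamma\eta_j(K_t+K_y). \tag{2.19}$$
Appendix B shows that this is possible. We then impose
$$\gamma\eta_j\,(1,1)+\Delta_j-\Delta_{j-1}=-\gamma\,k_j\varpi\,(q,-p). \tag{2.20}$$

After division by $\gamma$, these $2n$ equations take the form
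$$\eta_j\,(1,1)-\vartheta_jk_j\varpi\,(q,-p)=O(\gamma),$$
with a smooth right-hand side. The two vectors are independent because $p+q=-\bar\alpha\neq0$. The implicit function theorem therefore gives a solution with $\eta_j,\vartheta_j=O(\gamma)$ for every small $\gamma$.

If $s=\bar s$, then $\eta_j=0$ and the equations for $\vartheta_j$ are polynomial. The metric is then given in closed form by (2.2) and (2.9)–(2.12).

Now define
$$Y=K_y+\big[q\Delta_\phi+p\Delta_0-\gamma\varpi(q,-p)\big]^\mu K_\mu ,$$
and identify points under the flows of $2\pi Y$, $2\pi\xi'_\phi$ and $2\pi\xi_0'$. These generate the asymptotic circle and the two rotations of $\mathbb R^4$. With $W_j=w_1+\dots+w_j$, equation (2.20) becomes
$$\xi_j'=\xi_0'+W_j\big[kY-(s-\bar s)\xi_\phi'+(s+\bar s)\xi_0'\big]. \tag{2.21}$$

All coefficients are integers, so the spacetime is an orbifold. The order of a singularity is the greatest common divisor of the components of the rod vector, or of the $2\times2$ minors at a corner. This gives:

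- $\gcd\big(k,\,s-\bar s,\,1+(s+\bar s)W_j\big)$ on bolt $j$;
- $w_j\gcd(k,s-\bar s)$ at ring $j$;
- $\gcd\big(k,\,1+(s+\bar s)W_n\big)$ at the origin.

For $n=w_1=1$ this is the classification of [5]. For $k=w_j=1$ the solution is completely smooth, for every $n$.

#### Absence of closed timelike curves and horizons

Let $T$ be the linear function of $(t,y,\phi,\psi)$ that is invariant under the identifications and satisfies $K_tT=1$. We claim that $dT$ is timelike everywhere.

For $r>r_0$, equations (2.9) and (2.13) give
$$\frac{g^{-1}(dT,dT)}{\sqrt{H_1H_5}}=-1+O(\gamma)+O(r^{-2})+\frac{O(r^{-6})}{H_1H_5}.$$
This is negative for a sufficiently large $r_0$ independent of $\gamma$, since $H_I\ge Q_I/2r^2$.

For $r\le r_0$, the metric and $dT$ converge uniformly to those of the seed as $\gamma\to0$, in the smooth charts of (2.17). The claim there follows from (2.5).

The spacetime is thus stably causal. Since $\nabla T$ is tangent to the Killing orbits, every point can send a signal to larger $r$, so there is no horizon.

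### 2.5 The near-decoupling limit

Physical coordinates are obtained by dividing $x^\mu$ by $\sqrt{2\gamma}$, multiplying $r$ by $\sqrt{2\gamma}$, and making an $O(\gamma)$ boost that aligns $Y$ with the $y$ axis. The radius of the circle is
$$R^2=\frac{(Y^y)^2-(Y^t)^2}{2\gamma}=\frac{1+O(\gamma)}{2\gamma}. \tag{2.22}$$
All sufficiently large $R$ therefore occur. The limit $\gamma\to0$ is the decoupling limit, and it returns the flowed seed.

The D1 and D5 charges are $Q_I(1+O(\gamma))$, and $N\equiv n_1n_5=\pi Q_1Q_5/(4G_5R)$ at leading order. It is convenient to define the moments
$$\mathfrak M_l=\sum_jk_j\Big(\frac{a_j^2}{Q_1Q_5}\Big)^l. \tag{2.23}$$

Write $g_{tt}=-1+c_t/r^2$ and $g_{yy}=1+c_y/r^2$ in physical coordinates. The mass is [13]
$$M=\frac{\pi}{4G_5}\Big[(c_t-c_y)+\frac{c_t+c_y}2\Big].$$
By (2.14), the combinations $b_I+\sqrt{-\det\mathfrak h}/Z_I$ are $O(r^{-2})$, and by (A.2) their leading terms are unchanged by the dualities. It follows that $c_t-c_y$ equals the sum of the D1 and D5 charges up to $O(\gamma^2)$.

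The other charges come from the traceless part of $\mathfrak h$, and from (2.15). At large $r$,
$$\frac{\mathfrak h_{tt}+\mathfrak h_{yy}}2\simeq\frac{Q_1Q_5}{r^2}\Big(\frac{p^2+q^2}2-p\,\mathfrak M_1\Big),\qquad\mathfrak h_{ty}\simeq-\frac{Q_1Q_5}{r^2}\,q\,(\mathfrak M_1-p).$$
The mass above that of the branes, the momentum and the angular momenta are therefore
$$\Delta M\simeq\frac NR\Big(\frac{p^2+q^2}2-p\,\mathfrak M_1\Big),\qquad P_y\simeq\frac NR\,q(\mathfrak M_1-p),$$
$$J_\phi\simeq N(\mathfrak M_1-p),\qquad J_\psi\simeq-Nq. \tag{2.24}$$
For $s,\bar s\geq1$ we have $\Delta M>|P_y|$, so the solutions are non-BPS.

#### One ring

For $n=w_1=1$ our dualities undo the "subtraction" of [14] and return the JMaRT solution with integers $s+\bar s+1$ and $s-\bar s$. This provides a check of (2.18) at finite $\gamma$.

No adjustment is needed here, and $Y=K_y+[q\Delta_\phi+p\Delta_0+(\Delta_1-\Delta_0)/k]^\mu K_\mu$. With $S_+=s(s+1)$ and $S_-=\bar s(\bar s+1)$, we find
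$$Y^y\pm Y^t=1-\frac{2\gamma(Q_1+Q_5)S_\pm}{k^2}+\frac{4\gamma^2Q_1Q_5S_+S_-}{k^4}. \tag{2.25}$$
In terms of the parameters $M,\delta_i,r_\pm$ of [1,5], set
$$Q_I=\tfrac14Me^{2\delta_I},\qquad r_+^2-r_-^2=\frac{2\gamma Q_1Q_5}{k^2}=\frac{M}{4\sqrt{S_+S_-}},\qquad\frac{1+\tau}{1-\tau}=\sqrt{\frac{S_+}{S_-}},$$
where $\tau=\prod_{i=1,5,p}\tanh\delta_i$. Then (2.22) becomes
$$(kR)^2=\frac{M^2\big(\sinh^2\delta_1\sinh^2\delta_5-\tau^2\cosh^2\delta_1\cosh^2\delta_5\big)}{(r_+^2-r_-^2)(1-\tau^2)},$$
which is the exact JMaRT radius condition.

### 2.6 Tensor multiplet instability

We now use physical units, in which ring $j$ has radius $\hat a_j=a_j/R$.

The two-charge solutions admit a fifth profile component $\mathsf g_5$ [15,16]. It sources a harmonic function $Z_4$ in a second tensor multiplet, which enters the metric through $Z_1Z_5-Z_4^2$. Each ring contributes
$$Z_4=-\frac{k_jR}{2\pi}\oint\frac{d\mathsf g_5}{|x-x_j(\hat\phi')|^2}.$$

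Take $\mathsf g_5=\mathrm{Re}(\mathsf x_je^{il\hat\phi'})$ on ring $j$, with $l\ge1$. This gives $n$ complex zero modes of the seed. Outside the rings, up to an overall phase,
$$Z_4\simeq\mathrm{Re}\,\frac{\zeta\,e^{il\hat\phi}\sin^l\theta}{r^{l+2}},\qquad\zeta=lR\sum_jk_j\hat a_j^l\,\mathsf x_j. \tag{2.26}$$

After the flow (2.6) these modes oscillate as $e^{-i\omega t+i\lambda y/R+il\phi}$, with
$$\omega=\frac{l(s+\bar s)}{kR},\qquad\lambda=\frac{l(s-\bar s)}k,\qquad\varkappa^2\equiv\omega^2-\frac{\lambda^2}{R^2}=\frac{4l^2s\bar s}{k^2R^2}. \tag{2.27}$$
They are single-valued when $\lambda\in\mathbb Z$. Since $\varkappa^2>0$, they radiate.

We obtain the growth rate from conservation of $J_\phi$, using the pair creation picture of [17].

*The cap.* At fixed ring charges, the non-linear two-charge solution keeps $\hat a_j^2+\frac12l^2|\mathsf x_j|^2$ fixed, and $J_\phi=\frac{\pi R}{4G_5}\sum_jk_j\hat a_j^2$. Spectral flow adds a constant to $J_\phi$. The perturbation therefore carries $\delta J_\phi=-l\mathcal N$, where
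$$\mathcal N=\frac{\pi lR}{8G_5}\sum_jk_j|\mathsf x_j|^2. \tag{2.28}$$

*The neck.* For $\hat a_1\ll r\ll R$, the background is the extremal D1-D5 string at leading order, and derivatives along $t$ and $y$ are negligible. Any harmonic $Z_4$ solves the static equations on this string. Hence (2.26) continues through the neck into flat space.

*The asymptotic region.* Matching to an outgoing wave (Appendix C) gives a flux $l\mathcal F$ of $J_\phi$, where
$$\mathcal F=\frac{\pi^2|\zeta|^2}{2G_5\,l\,(l!)^2}\Big(\frac\varkappa2\Big)^{2l+2}. \tag{2.29}$$

Conservation requires $\dot{\mathcal N}=\mathcal F$. The $n$ modes are degenerate at $\epsilon=0$, and small real frequency shifts can mix them. The sum of their growth rates does not depend on this mixing. Indeed, viewing $\mathcal N$ and $\mathcal F$ as Hermitian forms in $\mathsf x_j$, the conservation law implies $2\sum\mathrm{Im}\,\omega=\mathrm{tr}(\mathcal N^{-1}\mathcal F)$. Thus
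$$\Gamma_l\equiv2\sum_{\rm modes}\mathrm{Im}\,\omega\simeq\frac{4\pi}{R\,(l!)^2}\Big(\frac{l^2s\bar s}{k^2}\Big)^{l+1}\epsilon^{4l}\,\mathfrak M_l. \tag{2.30}$$

For JMaRT there is one mode and $\mathfrak M_l=k^{1-2l}$. When $k$ divides $s-\bar s$, the $l=1$ mode is allowed and has
$$\mathrm{Im}\,\omega\simeq\frac{2\pi(s\bar s)^2}{k^5R}\,\epsilon^4. \tag{2.31}$$
Unstable minimal scalars have $l\ge1$ and grow at a rate of order $\epsilon^{4l+4}/R$ [5]. The mode (2.31) is faster by a factor of at least order $\epsilon^{-4}$.

## 3 CFT description

### 3.1 Ramond ground states and profiles

At the orbifold point, the R-R ground states are products of strands with total length $N$. Let $\mathsf b_P^\dagger$ and $\mathsf c_P^\dagger$ be canonically normalized operators that create strands $|{++}\rangle_P$ and $|00\rangle_P$ of length $P$.

Consider a closed curve $F(\sigma)=\sum_{P>0}F_Pe^{iP\sigma}$ in the plane $\rho_2=0$, in the units of Section 2.1. Write $\langle\cdot\rangle$ for the average over $\sigma$, and require $\langle|F'|^2\rangle=Q_1Q_5$. The associated geometry has
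$$Z_5=\Big\langle\frac{Q_5}{|x-F|^2}\Big\rangle,\qquad Z_1=\Big\langle\frac{|F'|^2/Q_5}{|x-F|^2}\Big\rangle,\qquad A_i=\Big\langle\frac{F_i'}{|x-F|^2}\Big\rangle. \tag{3.1}$$
Its dual is the projection onto total length $N$ of the coherent state [15,16]
$$|F\rangle\propto\exp\Big(\sum_P\sqrt P\,z_P\,\mathsf b_P^\dagger\Big)|\emptyset\rangle,\qquad z(\sigma)=\sum_Pz_Pe^{iP\sigma}=\sqrt{\frac N{Q_1Q_5}}\,F(\sigma). \tag{3.2}$$

### 3.2 Non-BPS states dual to the multi-bolt solutions

For one ring, $F=a_1e^{ik_1\sigma}$ gives the seed exactly. For several rings we use a single closed curve that visits each ring in turn.

Divide the circle into arcs of lengths $2\pi Q_5^j/Q_5$. Let $w=\min_jw_j$, and let $f_j$ be the Fejér mean of order $\lfloor\sqrt w\rfloor$ of the indicator function of the $j$-th arc. With $P_j$ the integer nearest to $w_jQ_5/Q_5^j$, set
$$F(\sigma)=\mathcal C\sum_ja_j\,f_j(k\sigma)\,e^{ikP_j\sigma}, \tag{3.3}$$
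where $\mathcal C>0$ is fixed by the normalization of $F$. Since $P_j\ge w$, only positive harmonics occur, and all are multiples of $k$.

As $w\to\infty$ at fixed $k$, $Q_I^j$ and $w_j/w$, the geometry of this curve converges to the seed (2.4), with lengths measured in units of $a_1$.

To see this, note that $0\le f_j\le1$ and $|f_j'|\le\sqrt w$, and that $f_j$ tends to its indicator function away from the endpoints. Hence $F/a_1$ and $F'/(wa_1)$ are bounded. Almost everywhere, they approach the values for uniform motion on ring $j$ with angular velocity $k_jQ_5/Q_5^j$.

By dominated convergence, and averaging over the fast phase, any continuous function of these two quantities averages to a sum over rings with weights $Q_5^j/Q_5$. This gives $\mathcal C\to1$ and turns (3.1) into (2.2). It also gives
$$\frac{1}{(Q_1Q_5)^l}\oint\frac{|F|^{2l-2}\bar F\,dF}{2\pi i}=\mathfrak M_l\,\big(1+o(1)\big). \tag{3.4}$$
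We take $N\to\infty$ before $w\to\infty$.

**We identify the multi-bolt solution with the spectral flow of $|F\rangle$ by $(\alpha,\bar\alpha)=(2s/k,\,2\bar s/k)$.**

Fractional flow [5,18] is defined on this state because every strand length is a multiple of $k$. It fills the Fermi seas to levels $s/k$ and $\bar s/k$. A strand of length $kP$ then has momentum $[(s^2-\bar s^2)P+s-\bar s]/k$, which must be an integer. We ensure this by taking $k$ to divide $s-\bar s$ from now on.

Before the flow, $m_L=m_R=\frac12\sum_PP|z_P|^2=\frac12N\mathfrak M_1$, by (3.4). Afterwards,
$$m_L=\frac N2(\mathfrak M_1+\alpha),\qquad h-\frac N4=\frac N4(\alpha^2+2\alpha\mathfrak M_1), \tag{3.5}$$
and likewise for the right-movers. With $J_\phi=m_L+m_R$ and $J_\psi=m_R-m_L$, these reproduce all four charges in (2.24).

The charges depend only on $\mathfrak M_1$. To test the ring structure we need the higher moments.

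### 3.3 Emission spectrum and rates

The mode (2.26) couples to the lowest R-charge component $\mathcal O_l$ of the chiral multiplet with $h=\bar h=l/2$ that turns $l$ strands $|{++}\rangle_1$ into $|00\rangle_l$. We consider transitions which, before the flow, end on an R-R ground state. Their amplitudes are three-point functions of chiral primaries, so they can be computed at the orbifold point [19].

The operator lowers $m_L$ and $m_R$ by $l/2$. After the flow it therefore lowers $h$ by $l\alpha/2$ and $\bar h$ by $l\bar\alpha/2$. This gives precisely the spectrum (2.27).

For the amplitude we use three known facts [16,20].

1. A chiral twist-two field joins $|{++}\rangle_{P_1}|{++}\rangle_{P_2}$ into $|{++}\rangle_{P_1+P_2}$ with coefficient $(P_1+P_2)/(2P_1P_2)$.
2. The operator $\mathcal O_1$ on any one copy within a strand takes $|{++}\rangle_P$ to $P^{-1}|00\rangle_P$.
3. The sum over all configurations with $N_P^{(\mathsf s)}$ strands of type $\mathsf s$ and length $P$ has squared norm $N!/\prod\big(P^{N_P^{(\mathsf s)}}N_P^{(\mathsf s)}!\big)$.

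Let $\tau_P$ be $P$ times the unit-normalized chiral twist field for a given $P$-cycle. Fact 1 says that joining two $\tau$'s with a $\tau_2$ has unit coefficient. In particular $\tau_l$ is a product of $l-1$ such transpositions. By associativity, $\tau_l$ joins $\tau_{P_1},\dots,\tau_{P_l}$ into $\tau_P$, with $P=\sum_iP_i$, again with unit coefficient.

By fact 2, each term of $\mathcal O_l$ is $\tau_l$ multiplied by $\mathcal O_1$ on one copy. It therefore joins $l$ normalized strands into $|00\rangle_P$ with coefficient $1/\prod_iP_i$. The number of $l$-cycles that meet each of these strands once is $(l-1)!\prod_iP_i$. Using fact 3 to normalize the states, we find
$$\mathcal O_l=\frac1l\sum_{P_1,\dots,P_l}\sqrt{\frac{P}{P_1\cdots P_l}}\;\mathsf c_P^\dagger\,\mathsf b_{P_1}\cdots\mathsf b_{P_l}+\dots \tag{3.6}$$

The omitted terms come from cycles that meet some strand more than once. They annihilate fewer than $l$ strands, and R-charge conservation prevents them from creating a $|{++}\rangle$ strand. They are therefore suppressed at large $N$.

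The single-particle operator also contains multi-trace terms [21]. At large $N$ these contribute only when one factor takes its expectation value. Every such factor is R-charged, so its expectation value is a non-axisymmetric multipole of (3.3). This vanishes, relative to its natural scale, as $w\to\infty$.

On the coherent state, $\mathsf b_P\to\sqrt P\,z_P$. Writing $[z^l]_P$ for the Fourier coefficients of $z^l$, we obtain
$$\big\|\mathcal O_l|F\rangle\big\|^2\simeq\frac1{l^2}\sum_PP\,\big|[z^l]_P\big|^2=\frac1l\oint\frac{|z|^{2l-2}\bar z\,dz}{2\pi i}\simeq\frac{N^l}{l}\,\mathfrak M_l, \tag{3.7}$$
where the last step is (3.4). Spectral flow does not change this norm.

As in [4], the coupling of $\mathcal O_l$ to the flat region is independent of the state and is an input from gravity. It is fixed by normalizing $\mathcal O_l$ in the vacuum $(|{++}\rangle_1)^N$, where (3.7) equals $N^l/l$ and the geometry is a single ring of unit winding. The spontaneous emission rate from our state is then
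$$\Gamma_l^{\rm CFT}=\frac{4\pi R}{(l!)^2}\Big(\frac\varkappa2\Big)^{2l+2}\Big(\frac{Q_1Q_5}{R^2}\Big)^l\;\frac{\|\mathcal O_l|F\rangle\|^2}{N^l/l}. \tag{3.8}$$

Bose enhancement converts this rate into twice the summed growth rate of the classical modes [3]. Substituting (2.27) and (3.7) into (3.8) gives exactly the gravity result (2.30).

The vacuum supplies one constant for each $l$, and the entire dependence on the state is a test. The sequence $\mathfrak M_1,\mathfrak M_2,\dots$ determines $n$ and every pair $(k_j,a_j)$. The emission rates therefore distinguish the ring configurations from one another.

### Relation to previous work

For $n=w_1=1$ our states are the R-R states of [5]. The idea of flowing a more general two-charge solution in both sectors appears in [22], where the flat region was attached only approximately. An exact extension with a shockwave was obtained in the BPS case in [23]. Disconnected circular profiles were studied in [15].

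Cvetič, Guica and Saleem [14] used the dualities of Section 2.2 to relate black holes to their subtracted geometries. A single TsT transformation of this kind is familiar from single-trace $T\bar T$ [24]. The new ingredients here are their application to multi-ring seeds and the global analysis of Section 2.4. We have not determined whether our solutions lie within the system of [6,7].

Worldsheet correlators [25] and charged scalar instabilities [26] have been studied on JMaRT backgrounds. We are not aware of an earlier computation of (2.31). The operator (3.6) has the form of the cup product operators on Hilbert schemes of points found in [27].

## 4 Discussion

We have extended the exact asymptotically flat non-BPS solitons with identified duals from a three-integer family to one with arbitrarily many bolts and continuous parameters. The identification reproduces the conserved charges and an infinite set of protected emission rates.

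Several restrictions remain.

- The balance condition is required by our method, and we do not know whether stationary solutions exist without it. We have also treated the ring charges as continuous, as is appropriate in classical supergravity.
- For $n>1$ and small windings, the seeds come from disconnected curves and need not be single bound states. This includes the completely smooth examples, for which we claim no dual state.
- Our solutions over-rotate, as JMaRT does. From (3.5), $h-N/4-m_L^2/N=-N\mathfrak M_1^2/4$, which approaches the black hole threshold at large winding.
- The emission lines we computed are protected. We see no reason for the minimal scalar spectrum at $n>1$ to agree with the free orbifold.

The speed of the instability (2.31) suggests that tensor multiplet modes should be included in any study of the non-linear decay of JMaRT.

## Appendix A: The duality transformations

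Write the generalized metric as the quadratic form
$$G(X,X)+G^{-1}(\pi-CX,\ \pi-CX)$$
on vectors $X$ and covectors $\pi$. The transformation (2.8) is the substitution $X\to X-\beta\pi$.

Let $C_\nu=C(K_\nu,\cdot)$, restricted to the base, and let $\mathcal V_\mu=C_\mu-b_1\varepsilon_{\mu\nu}\mathcal A_0^\nu$ with $\varepsilon_{ty}=1$. The fibre part of the quadratic form depends on $X^\mu+\mathcal A_0^\mu(X)$ and $\pi_\mu-\mathcal V_\mu(X)$. The substitution therefore leaves $\mathcal V$ and the base part of $G$ unchanged, and sends
$$\mathcal A_0^\mu\to\mathcal A_0^\mu-\gamma\varepsilon^{\mu\nu}\mathcal V_\nu=(1-\gamma b_1)\mathcal A_0^\mu-\gamma\varepsilon^{\mu\nu}C_\nu. \tag{A.1}$$
On the $2\times2$ block, where $G_{\mu\nu}=\mathfrak h_{\mu\nu}/Z_1$, we have
$$G_{\mu\nu}\to\frac{G_{\mu\nu}}{(1-\gamma b_1)^2+\gamma^2\det G_{\mu\nu}},\qquad \mathsf T_\pm\to\frac{\mathsf T_\pm}{1-\gamma\mathsf T_\pm},\qquad\mathsf T_\pm=b_1\pm\sqrt{-\det G_{\mu\nu}}. \tag{A.2}$$
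Together with the dilaton shift, this replaces $Z_1$ by $H_1$.

We also need the new $\tilde C$. Regard $G$ and $C$ as $4\times4$ matrices on the Killing directions. The conserved $O(4,4)$ current [12] has blocks
$$\mathsf j=\rho\,(G^{-1}dG-G^{-1}dC\,G^{-1}C),\qquad\mathsf P=\rho\,G^{-1}dC\,G^{-1},$$
and one further block $\mathsf j_3$. Their potentials are defined by
$$d\chi=*\mathsf j,\qquad *\mathsf P^{ab}=-\tfrac12\varepsilon^{abcd}\,d\tilde C_{cd},\qquad \varepsilon^{ty\phi\psi}=1.$$
Conjugating the current gives $\mathsf P\to\mathsf P-\mathsf j\beta-\beta\mathsf j^T-\beta\mathsf j_3\beta$. Since $\beta$ has only a $ty$ component, $b_5$ is unchanged and
$$\tilde C(K_\nu,\cdot)\to\tilde C(K_\nu,\cdot)+\gamma\,(d\phi\wedge d\psi)(\cdot\,,\chi K_\nu).$$
Applying (A.1) and (A.2) again in the dual frame now yields (2.9)–(2.11).

For the seed (2.4), the non-zero components of $\mathsf j$ in the frame $(e^0,e^1,d\hat\phi,d\hat\psi)$ are
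$$\mathsf j^0{}_\phi=\rho\Big(dA+\frac{g_5\,dB}{Z_5\rho_2^2}\Big),\qquad\mathsf j^\phi{}_\phi=\rho\,d\ln(Z_5\rho_1^2)+\frac{g_5\,dg_5}{\rho Z_5^2},$$
$$\mathsf j^1{}_\psi=\rho\Big(dB-\frac{g_5\,dA}{Z_5\rho_1^2}\Big),\qquad\mathsf j^\psi{}_\psi=\rho\,d\ln(Z_5\rho_2^2)+\frac{g_5\,dg_5}{\rho Z_5^2}.$$
Using (2.3), we find
$$*\mathsf j^\phi{}_\phi=d\Big(\frac{g_5}{Z_5}+\rho_2^2\Big),\qquad *\mathsf j^\psi{}_\psi=d\Big(\frac{g_5}{Z_5}-\rho_1^2\Big),$$
$$*(\mathsf j^0{}_\phi-A\,\mathsf j^\phi{}_\phi)=d(U-A\chi^\phi{}_\phi),\qquad *(\mathsf j^1{}_\psi-B\,\mathsf j^\psi{}_\psi)=-d(U+B\chi^\psi{}_\psi).$$
This is (2.12).

## Appendix B: Deformed seeds

We use the multi-centre BPS solutions of [28], with Gibbons–Hawking fibre along $\partial_\phi+\partial_\psi$. The harmonic functions have no constant terms. They have poles at collinear points $\mathsf z_0,\dots,\mathsf z_n$, with residues
$$(V,K^1,K^2,K^3):\ (v_j,\,-v_jf_j,\,-v_je_j,\,\kappa_j),$$
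$$(L_1,L_2,L_3,M):\ (\kappa_je_j,\ \kappa_jf_j,\ -v_je_jf_j,\ \tfrac12\kappa_je_jf_j).$$
In this appendix $e_j$ and $f_j$ are constants. We take $\sum v_j=1$, $\sum\kappa_j=0$ and $e_0=f_0=0$. We impose neither quantization nor the bubble equations.

The seed (2.4) is the point where, for $j\ge1$,
$$v_j=0,\qquad\kappa_j\propto k_j,\qquad\kappa_j(e_j,f_j)\propto(Q_1^j,Q_5^j),\qquad\mathsf z_j-\mathsf z_0=a_j^2/4 .$$

**Rod vectors.** The jump of the rod vector across $\mathsf z_j$ is given by the Dirac string strengths of the three fibration one-forms. Its components along $\partial_\phi+\partial_\psi$, $\partial_t+\partial_y$ and $\partial_t-\partial_y$ are fixed non-zero multiples of
$$v_j,\qquad\kappa_j,\qquad\sum_{i\ne j}\frac{(v_i\kappa_j-v_j\kappa_i)(e_i-e_j)(f_i-f_j)}{|\mathsf z_i-\mathsf z_j|}.$$
At the two-charge point only $i=0$ contributes to the sum. The Jacobian with respect to $(v_j,\kappa_j,\mathsf z_j)_{j\ge1}$ is therefore triangular with non-zero diagonal.

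Thus these $n$ jumps can be varied freely at fixed $Q_I^j$. The two outer rod vectors stay fixed, because the sum of all $n+1$ jumps does not change. Finally,
$$K_t+K_y=\partial_t+\partial_y+(p+q)(\partial_\phi+\partial_\psi)$$
lies in the allowed span. This establishes (2.19).

**Local regularity.** The residues above obey the standard smoothness conditions at each centre. Near a given centre, a linear change of the Killing coordinates makes $v_j$ non-zero [29]. A second linear change adds a constant to $M$, which we choose so that the bubble equation of that centre holds. The centre is then a standard smooth one [28].

Elsewhere, including on $V=0$, regularity requires $VZ_1>0$ and $VZ_5>0$. With $r_i$ the distance to $\mathsf z_i$,
$$VZ_1=\sum_{i<j}\frac{(v_i\kappa_j-v_j\kappa_i)(e_j-e_i)}{r_ir_j},$$
and similarly for $VZ_5$. The terms with $i=0$ are positive. They dominate for small deformations, since $r_0/(r_i+r_j)$ is bounded for $i\neq j$. The fields, and hence $\chi$ and the shifts $\Delta$, depend smoothly on the parameters.

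**Asymptotics.** A gauge transformation removes the total charges of $K^1$ and $K^2$. The momentum function and the dipole potentials are then $O(r^{-2})$, and the unflowed fields still obey $C_{ty}=-\sqrt{-\det G_{\mu\nu}}=-1/Z_1$.

The leading term of each block of $G$ and $C$ is that of a two-charge seed boosted along $y$. A boost preserves $\beta$ and the form of (2.6), and Section 2.3 uses only these properties. Its conclusions therefore carry over. Integrating $\chi$ cannot produce a logarithm in $\mathcal A^\mu$, because $\mathcal A^\mu_\phi$ and $\mathcal A^\mu_\psi$ are each constant along the corresponding semi-infinite rod.

## Appendix C: The radiated flux

In flat space, a symmetry of the two-tensor theory rotates $Z_4$ into $\frac12(Z_1-Z_5)$. We may therefore compute the flux with the Lagrangian of Section 2.1. The near-zone fields are $\Phi=Z_4$ and $\delta C_{ty}=Z_4$, together with the magnetic field that makes $H$ anti-self-dual.

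Let $\mathcal Y=e^{il\phi}\sin^l\theta$. The outgoing scalar wave that matches (2.26) is
$$\Phi=\mathrm{Re}\Big[\zeta\,\mathcal Y\,e^{-i\omega t+i\lambda y/R}\;\frac{i\pi}{l!}\Big(\frac\varkappa2\Big)^{l+1}\frac{H^{(1)}_{l+1}(\varkappa r)}r\Big].$$
Using $\int_{S^3}|\mathcal Y|^2=2\pi^2/(l+1)$, its power divided by $\omega$ is
$$\mathcal F_{\rm scalar}=\frac{\pi^2|\zeta|^2}{4G_5\,(l+1)\,(l!)^2}\Big(\frac\varkappa2\Big)^{2l+2}. \tag{C.1}$$

The electric two-form wave has $C_{ty}=\Phi$. In Lorenz gauge it is completed by
$$C_{\mu i}\propto\varepsilon_{\mu\nu}\mathsf k^\nu\,\partial_i(r^l\mathcal Y)\,r^{-l}H_l^{(1)}(\varkappa r),$$
where $\mathsf k^\nu$ is the wavevector along $(t,y)$. These components are subleading in the near zone.

At infinity the gauge condition fixes their size, and the squared polarization is
$$-|\mathcal Y|^2+\Big(|\mathcal Y|^2+\frac{|\nabla_{S^3}\mathcal Y|^2}{l^2}\Big).$$
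This integrates to $(l+2)/l$ times the scalar value. Each two-form component has half the kinetic weight of $\Phi$, and the magnetic wave contributes as much as the electric one. Hence
$$\mathcal F=\Big(1+\frac{l+2}l\Big)\mathcal F_{\rm scalar},$$
which is (2.29).

As a check of the normalization, consider the lowest minimal scalar mode on the $k=1$ JMaRT solution, where $\hat a^2=Q_1Q_5/R^2$. Its Klein–Gordon norm is
$$\mathcal N=\frac{\pi Q_1Q_5|\zeta|^2}{16\,G_5R\,(l+1)\,\hat a^{2l+4}}.$$
Then
$$\frac{\mathcal F_{\rm scalar}}{2\mathcal N}=\frac{\pi(\varkappa\hat a)^{2l+2}}{2^{2l+1}(l!)^2R},$$
which is the growth rate found in [5].
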